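\documentclass[prd,onecolumn,amsfonts,amssymb,amsmath]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\begin{document}

\title{Gradient-stable $f(Q)$ cosmology through a non-trivial connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract:} We study inhomogeneous perturbations of flat FLRW solutions of $f(Q)$ gravity with Connection III, for arbitrary $f$ and evolving $f_Q$. The squared speeds of the three gravitational scalar modes are the roots of an explicit cubic. Three distinct positive roots give a linear evolution that is bounded uniformly in the wave number. A negative or complex root gives a growth rate proportional to the wave number. With this criterion we reconstruct smooth nonlinear models that follow $\Lambda$CDM as closely as desired from any prescribed time in the radiation era. They are gradient stable at all later times, are nonlinearly stable under homogeneous and isotropic perturbations, and end in de Sitter space. We also show that the commonly used choice $\gamma=\gamma_1a^2$ is gradient unstable, for every $f$ with $f_Q>0$, whenever matter obeys the null energy condition and the deceleration parameter lies in $(-2/3,1]$. The threshold $-2/3$ is sharp. The known ghost of this branch is not removed.
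\end{abstract}

\maketitle

\section{Introduction}\label{Sec:I}

The discovery of cosmic acceleration \cite{Riess,Perlmutter} has prompted many extensions of general relativity. One of them is $f(Q)$ gravity \cite{Jimenez2018}, which is built from the nonmetricity of a flat, torsion-free connection. A spatially flat FLRW metric admits three families of such connections. In the third, called Connection III, a function $\gamma(t)$ enters the Friedmann equations and has its own dynamics.

Narawade, Lohakare and Mishra \cite{NLM} reconstructed a model on this branch with $\gamma=\gamma_1a^2$. They inferred its stability from the numerical decay of perturbations of $H$ and $\rho$ that depend on time only. Chakraborty et al.\ \cite{Chakraborty} later reconstructed $\Lambda$CDM-mimicking models numerically. De Sitter attractors were found in Refs.~\cite{Paliathanasis,Dutta}, and sudden singularities were discussed in Ref.~\cite{Guzman}. These results concern homogeneous dynamics.

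Inhomogeneous perturbations were studied by Gomes et al.\ \cite{Gomes} and by Heisenberg, Hohmann and Kuhn \cite{HHK}; see also Refs.~\cite{GW,BJK2026}. They found that seven gravitational modes propagate on this branch and that at least one is a ghost. This follows from the signs of the kinetic terms. Those signs do not decide whether linear perturbations grow, since a mode of negative energy can have a real frequency. To our knowledge, the speeds of the three scalar modes have not been determined, and no realistic solution on this branch is known to have a well-posed linear evolution.

Here we compute these speeds for arbitrary $f$ and use them to guide the reconstruction. The models obtained satisfy all the field equations exactly. Their homogeneous stability is proved at the nonlinear level, and they are gradient stable throughout the radiation, matter and accelerating eras. The same calculation excludes the ansatz of Ref.~\cite{NLM}, and it confines gradient-stable de Sitter limits with $Q\neq-6H^2$ to a narrow range of $Q/H^2$.

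Sec.~\ref{Sec:II} gives the field equations and introduces the cubic. The model is reconstructed in Sec.~\ref{Sec:III}. In Sec.~\ref{Sec:IV} we establish its dynamical behavior (Result 1), derive the cubic and the stability criterion (Result 2), and apply the criterion to earlier models (Result 3). Sec.~\ref{Sec:V} contains our conclusions. Elementary inequalities and longer expressions are collected in the Appendix.

\section{$f(Q)$ Gravity: Field Equations for Connection III}\label{Sec:II}

We set $8\pi G=1$ and use the action $S=\frac12\int f(Q)\sqrt{-g}\,d^4x+S_m$. The sign of $Q$ is that of Refs.~\cite{NLM,Guzman}, so that
\begin{equation}\label{QR}
Q=\mathring R+\mathring\nabla_\lambda\left(g^{\mu\nu}L^\lambda{}_{\mu\nu}-g^{\lambda\mu}L^\nu{}_{\nu\mu}\right),\qquad L=\Gamma-\mathring\Gamma .
\end{equation}
A ring marks Levi-Civita quantities. Matter consists of finitely many minimally coupled, separately conserved perfect fluids, with $\rho_I>0$, $p_I=w_I\rho_I$ and constant $w_I\in[0,1]$. Vacuum is allowed. The connection equation follows from the metric equation and matter conservation \cite{Guzman}.

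For $ds^2=-dt^2+a^2d\bm x^2$, the nonzero components of Connection III are $\Gamma^t{}_{tt}=-\dot\gamma/\gamma$ and $\Gamma^t{}_{ij}=\gamma\delta_{ij}$, with $\gamma\neq0$. We write
\begin{equation}
F=f_Q,\quad \xi=\frac{\gamma}{a^2},\quad \eta=\frac{\dot\xi}{\xi},\quad \varepsilon=\frac{\dot F}{F},\quad m=3H+\eta,\quad d=H-\xi,\quad s=-\frac{\dot H}{H^2}.
\end{equation}
The deceleration parameter is $s-1$. With $U=QF-f$, the background equations are \cite{NLM,Gomes,Chakraborty}
\begin{align}
Q&=-6H^2+3\xi m,\label{bgQ}\\
\rho&=3FH^2-\tfrac12U-\tfrac32\xi\dot F,\label{bgF}\\
\rho+p&=-2(FH)^{\displaystyle\cdot}-\xi\dot F,\label{bgR}\\
a^5\xi^2\dot F&=J=\text{constant}.\label{bgJ}
\end{align}
Eq.~\eqref{bgJ} is the first integral of the connection equation, and it gives $\ddot F=(H-2m)\dot F$. Throughout, a \emph{solution} means a smooth solution with $H>0$, $F>0$ and $J\neq0$. The last condition says that $f_{QQ}\dot Q\neq0$. When $J=0$ the background equations are those of general relativity.

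Stability will be governed by the cubic
\begin{equation}\label{cubic}
\mathcal P(\lambda)=P_3\lambda^3+P_2\lambda^2+P_1\lambda+P_0 .
\end{equation}
With $\Omega=d\,\dot\eta-\dot H\eta$, its coefficients are
\begin{equation}\label{coeffs}
\begin{aligned}
P_3&=9\xi^3,\\
P_2&=3\xi\left[(3H+4\xi)\eta-d(5H-3\xi)\right]+6d\dot H+6\varepsilon d^2,\\
P_1&=-\xi\left[3H(5H+4\xi)+4(8H+\xi)\eta+3\eta^2\right]-12d\dot H+2\Omega+2\varepsilon d(2\eta-d),\\
P_0&=m\left[4H^2+2H\xi+(4H-\xi)\eta\right]+6d\dot H+2\Omega .
\end{aligned}
\end{equation}
We call a solution \emph{gradient stable} at a given time if $\mathcal P$ has three distinct positive roots. We call it \emph{gradient unstable} if $\mathcal P$ has a root outside $[0,\infty)$. These names are justified in Secs.~\ref{Sec:pert} and \ref{Sec:crit}, independently of the reconstruction.

\section{Reconstruction of the $f(Q)$ Model: Analytical Construction}\label{Sec:III}

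We first choose $\xi$ on an exact $\Lambda$CDM history, in the auxiliary limit $\varepsilon=0$. We then build $f$ from this choice and switch on a small $J$.

In units of the final Hubble rate, the $\Lambda$CDM history is $H^2=H_\Lambda^2\equiv1+(\rho_m+\rho_r)/3$. Let $\omega=1-H^{-2}$ be the fraction of dust and radiation. We set $a=1$ at the time when $\omega=1/4$, and we assume
\begin{equation}\label{rad}
0\le\rho_r\le\rho_m/7\qquad\text{at }a=1 .
\end{equation}
Our Universe satisfies this by a wide margin. A prime denotes $d/dN$, with $N=\ln a$. Since $s=(3\rho_m+4\rho_r)/(6H^2)$,
\begin{equation}\label{sbounds}
\tfrac32\omega\le s\le2\omega,\qquad s'\ge2s^2-4s .
\end{equation}

We take $\xi<0$ and define $x=-\xi/H$, $\mu=m/H$ and $y=x\mu$. Then
\begin{equation}\label{xeq}
Q=-3H^2(2+y),\qquad x'=y-(3-s)x .
\end{equation}
For $\varepsilon=0$, Eq.~\eqref{coeffs} becomes
\begin{align}
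P_3/H^3&=-9x^3,\qquad P_2/H^3=3x\left[(4x-3)\mu+3x^2-4x+14\right]-6s(1+x),\\
(P_1-P_0)/H^3&=\mathcal A\equiv(2x-4)\mu^2+(8+19x-4x^2)\mu-54x+18s(1+x),\label{Adef}\\
P_0/H^3&=2(1+x)\mu'-s(6+2x\mu)-\mu\left[2(x-2)-(4+x)(\mu-3)\right]\label{P0mu}\\
&=\mathcal G-\frac{2(1+x)}{3xH^2}\,Q',\label{P0Q}
\end{align}
where
\begin{equation}
\mathcal G=2s\left(1+\mu+\frac4x\right)-\mu(\mu-1)(x-2).
\end{equation}
We also need
\begin{equation}\label{Ddef}
\mathcal D\equiv\frac{P_3/4+P_2/2}{H^3}+\mathcal A=\frac94x^3-6x^2-33x+(2x-4)\mu^2+\left(\frac8x+\frac{29}2+2x\right)y+15s(1+x).
\end{equation}

Suppose that $P_0=0$ and
\begin{equation}\label{signs}
\mathcal G>0,\qquad\mathcal A<0,\qquad\mathcal D>0 .
\end{equation}
The quadratic $\mathcal P/\lambda$ is then negative at $\lambda=0$, positive at $\lambda=1/2$ and negative for large $\lambda$. It therefore has two distinct positive roots. A small positive $P_0$ moves the third root of $\mathcal P$ from zero to a positive value. In addition $Q'>0$, which is what allows a single-valued $f$ to be reconstructed. We therefore begin with the marginal equation $P_0=0$.

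\subsection{The marginal connection function}

When $P_0=0$, the system \eqref{xeq} is closed by
\begin{equation}\label{yeq}
(1+x)y'=s\left[(2x+1)y+3x\right]+\frac{y(y-x)(x-2)}{2x}.
\end{equation}
The Appendix shows that \eqref{signs} holds in the two regions
\begin{align*}
\mathcal R_1:&\quad 6-8\omega\le y<6-2s,\quad\text{with }\ 2\le x\le2+3\omega\ \text{ if }N\ge0,\quad x\ge2+3\omega\ \text{ if }N\le0;\\
\mathcal R_2:&\quad 6-8\omega\le y,\quad1.95<x<2,\quad\omega<0.075,\quad\mu<3.16 .
\end{align*}
The condition $y\ge6-8\omega$ is the same as $Q\le-24$. We now find solutions that remain in these regions.

Put $W=y-6+2s$ and $\mathcal Y=a^3H(x-2)$. Eqs.~\eqref{sbounds}, \eqref{xeq} and \eqref{yeq} give
\begin{align}
\mathcal Y'&=a^3HW,\label{Yeq}\\
(1+x)W'&\ge s(7x-2+2s)+(3-s)(x-2)\frac{y-x}{x}\qquad\text{at }W=0.\label{Weq}
\end{align}
For $x\ge2$ the right side of \eqref{Weq} is positive if $x\le y$. It is also positive if $s\ge3/8$, because it is at least $(8s-3)(x-2)+12s$. We start at $N=0$ from
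\begin{equation}
x=\tfrac{11}4,\qquad y=y_0\in[4,\,6-2s(0)] .
\end{equation}
Then $\mathcal Y(0)=\sqrt3/2$. By \eqref{rad}, as shown in the Appendix,
\begin{equation}\label{compare}
3a^3H\omega\le\mathcal Y(0)\ \text{ for }N\le0,\qquad3a^3H\omega\ge\mathcal Y(0)\ \text{ for }N\ge0 .
\end{equation}

\noindent\textbullet\ \textbf{Past evolution.} Let $y_0<6-2s(0)$ and integrate backward. Here $s\ge3/8$. As long as $W<0$, Eqs.~\eqref{Yeq} and \eqref{compare} give $x\ge2+3\omega$. A first zero of $W$ would require $W'\le0$, which contradicts \eqref{Weq}. In $\mathcal R_1$ we have $Q'>0$, so the bound $Q\le-24$ is also preserved. Thus $y$ is bounded, and the equation for $x$ is linear. The solution exists and stays in $\mathcal R_1$ for all $N\le0$.

\noindent\textbullet\ \textbf{Future evolution.} Integrate forward until one of two events occurs:
\[
\text{(a)}\ \ Q=-24,\qquad\qquad\text{(b)}\ \ x\ge2\ \text{ and }\ W\ge0 .
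\]
Before then, $\mathcal Y$ decreases while $x\ge2$. Hence $x\le2+3\omega$ by \eqref{compare}, and the solution lies in $\mathcal R_1$. If $x$ falls below 2, a return to $x=2$ would be event (b).

To control the part with $x<2$, note that $W\ge2s-8\omega\ge-5\omega$ and $a^3H\omega\le a^3H^2\omega\le1/3$. Eq.~\eqref{Yeq} then gives $\mathcal Y>\frac56(1-2N)$. So $x\le2$ requires $N>1/2$, and in that case
\[
\omega<\tfrac13e^{-3/2}<0.075,\qquad s<0.15,\qquad x-2>\tfrac56(1-2N)e^{-3N}\ge-\tfrac59e^{-5/2}>-0.05 .
\]
When $x$ crosses 2 we have $\mu<3$. At $\mu=3.16$, Eq.~\eqref{P0mu} would give
\[
2(1+x)\mu'<0.15\times18.64-3.16\times5.95\times0.16<0 .
\]
Hence $\mu<3.16$, and this part of the solution lies in $\mathcal R_2$.

\noindent\textbullet\ \textbf{Choice of $y_0$.} We use a standard shooting argument. The two events cannot coincide, because $W=2s-8\omega<0$ at (a). At (a) we have $Q'>0$. At (b) we have $x\le11/4<y$, so by \eqref{Yeq} and \eqref{Weq} the solution immediately enters the open set $\{x>2,\ W>0\}$. The values of $y_0$ that lead to (a) and to (b) therefore form disjoint, relatively open sets. They contain the left and the right end point, respectively. The supremum $y_c$ of the first set belongs to neither.

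The solution with $y_0=y_c$ exists for all $N$, and its $Q$ is increasing and bounded by $-24$. So $y$ has a limit $y_\infty\ge6$, and $x\to y_\infty/3$ by \eqref{xeq}. Since $x\le2+3\omega$, we obtain $(x,y,Q)\to(2,6,-24)$.

Now take $y_0$ in the first set and close to $y_c$. This solution follows the previous one for as long as we wish. After that, $Q$ increases from a value near $-24$ until it reaches $-24$, at a time $N_1$. Meanwhile $y$ stays near 6, and so $x$ stays near 2 by \eqref{xeq}. We have thus found a solution of $P_0=0$ that obeys \eqref{signs} on $(-\infty,N_1]$, with $Q(N_1)=-24$ and with $(x,\mu,s)$ at $N_1$ arbitrarily close to $(2,3,0)$.

\subsection{The function $f(Q)$}\label{Sec:f}

Continue this solution to a slightly later time $N_2$, so that \eqref{signs} still holds and $Q(N_2)>-24$. For $N\ge N_2$, hold $Q$ constant and determine $x$ from \eqref{xeq}. Then $(x,\mu,s)$ stays near $(2,3,0)$, and $x$ tends to a limit $x_\infty<2$.

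Since $Q>-24$, we have $y<6$ and $W<0$, and hence $x\le2+3\omega$. By the Appendix, these bounds and $\mu>1$ give $\mathcal G>0$. Moreover $\mathcal G\to6(2-x_\infty)>0$. So on $[N_2,\infty)$ the function $\mathcal G$ is small and has a positive lower bound, while $(P_3/H^3,P_2/H^3,\mathcal A)$ is near $(-72,198,-18)$. On this interval the cubic has three distinct positive roots whenever $0<P_0\le H^3\mathcal G$.

Fix any initial time $N_{\rm in}<0$. Starting from the same data at $N_{\rm in}$, solve \eqref{xeq} together with
\begin{equation}\label{smooth}
Q'=\varpi(N)\frac{3xH^2}{2(1+x)}\mathcal G+c\,\phi',\qquad\phi'=\frac1{a^5H\xi^2},\qquad\phi(N_{\rm in})=0 .
\end{equation}
Here $\varpi$ is smooth and non-increasing, equals $1-\theta$ for $N\le N_2$, and vanishes for $N\ge N_2+\theta$. As the positive constants $\theta$ and $c$ tend to zero, this solution converges to the one just described. The convergence is uniform on $[N_{\rm in},\infty)$, because $\phi'$ is integrable and the equation for $x$ is contracting.

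Choose $\theta$ small and then $c$ much smaller. By \eqref{P0Q}, $P_0/H^3=(1-\varpi)\mathcal G-O(c)$ is positive everywhere, and it is $O(\theta)$ for $N\le N_2$. So $Q'>0$, and $\mathcal P$ has three distinct positive roots for all $N\ge N_{\rm in}$, including the limit $N\to\infty$. We call this the \emph{reference solution}.

Along it, $Q=\mathcal Q(\phi)$ for a smooth function $\mathcal Q$ with positive derivative. By \eqref{smooth}, $\mathcal Q$ is affine near the finite limit of $\phi$. It therefore extends smoothly a little beyond both ends of the range of $\phi$. For a small constant $J_0\neq0$ of either sign, the reconstructed model is
\begin{equation}\label{model}
f(Q)=Q-2\Lambda+J_0\int_{\mathcal Q(0)}^{Q}\mathcal Q^{-1}(\tilde Q)\,d\tilde Q .
\end{equation}
It has $F=1+J_0\phi>0$ and $f_{QQ}=J_0/\mathcal Q_\phi\neq0$. The constant $\Lambda$ is fixed below.

\section{Model Analysis}\label{Sec:IV}

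\subsection{Dynamical behavior}

For the model \eqref{model}, Eqs.~\eqref{bgJ}, \eqref{bgR} and \eqref{bgQ} read
\begin{equation}\label{exact}
\phi'=\frac{J/J_0}{a^5H\xi^2},\qquad(FH)'=-\frac1{2H}\left(\rho+p+\frac{J}{a^5\xi}\right),\qquad\xi'=-3\xi+\frac{\mathcal Q(\phi)+6H^2}{3H}.
\end{equation}
They imply
\[
\frac{d}{dt}\left(3FH^2-\tfrac12U-\tfrac32\xi\dot F-\rho\right)=\tfrac12\dot F\left(-6H^2+3\xi m-Q\right)=0 .
\]
Take $J=J_0$ and the initial data of the reference solution, and choose $\Lambda$ so that \eqref{bgF} holds initially. All the field equations then hold exactly.

Regard $J/J_0$, $J_0$ and the initial densities as parameters in \eqref{exact}. The reference solution corresponds to $J/J_0=1$ and $J_0=0$. Change the parameters and the data by at most $\delta$. Let $\Delta_1$ be the resulting change of $(\phi,FH)$, and $\Delta_2$ that of $\xi$. While these are small,
\[
|\Delta_1'|\le C_*a^{-3}\left(|\Delta_1|+|\Delta_2|+\delta\right),\qquad|\Delta_2'+3\Delta_2|\le C_*\left(|\Delta_1|+\delta\right),
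\]
with $C_*$ independent of $N\ge N_{\rm in}$. The second inequality bounds $\sup|\Delta_2|$ by a multiple of $\delta+\sup|\Delta_1|$. Since $a^{-3}$ is integrable in $N$, Gronwall's inequality gives $\Delta_1,\Delta_2=O(\delta)$ on the whole half-line. The same equations show that $\phi$, $H$ and $\xi$ converge.

By \eqref{exact}, the coefficients \eqref{coeffs} are continuous functions of $(\phi,H,\xi,1/a)$ and of the parameters. Having three distinct positive roots is an open condition, and it holds for the reference solution on the compact interval $[N_{\rm in},\infty]$. It therefore persists for small $\delta$. This proves the following.

\medskip
\noindent\textbf{Result 1.} \emph{Take a flat $\Lambda$CDM history obeying \eqref{rad}, any $a_{\rm in}>0$ and any $\delta>0$. There is a $C^\infty$ function $f$ on an open interval, with $f_Q>0$ and $f_{QQ}\ne0$, and an exact Connection III solution for $a\ge a_{\rm in}$ with the same dust and radiation, such that:}
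\begin{enumerate}
\item[(i)] \emph{$\dot f_Q\neq0$, $|f_Q-1|<\delta$ and $|H/H_\Lambda-1|<\delta$ at all times;}
\item[(ii)] \emph{the solution is gradient stable at all times and converges to de Sitter space;}
\item[(iii)] \emph{every Connection III solution of the same theory with sufficiently close initial data stays uniformly close to it for all $a\ge a_{\rm in}$, and also has property (ii).}
\end{enumerate}

The energy conditions of the total effective fluid follow from $-2F\dot H=\rho+p+O(J_0a^{-5})$. For small $J_0$ we have $0<s<3$, so the null and dominant conditions always hold. The strong condition fails when $s<1$, as in $\Lambda$CDM.

\subsection{Inhomogeneous scalar perturbations}\label{Sec:pert}

From now on, $f$ and the solution are arbitrary. Following Ref.~\cite{Gomes}, we write $\Gamma^\lambda{}_{\mu\nu}=(\partial x^\lambda/\partial\Xi^a)\partial_\mu\partial_\nu\Xi^a$. Since $\dot Q\ne0$, we can choose coordinates in which $Q$ is unperturbed and $\Xi^i=x^i$. Then
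\[
\Xi^0\equiv\Theta=\tfrac12|\bm x|^2+\int\frac{dt}{\gamma}+\tau,\qquad\Gamma^t{}_{\mu\nu}=\frac{\partial_\mu\partial_\nu\Theta}{\dot\Theta},\qquad\Gamma^i{}_{\mu\nu}=0,
\]
and $\tau$ is the perturbation of the connection. Introduce the lapse $\mathcal N$, the shift $\mathcal N^i$, the spatial metric $h_{ij}$ and the unit normal $\hat n^\mu$. Eq.~\eqref{QR} becomes
\begin{align}
Q&={}^{(3)}\!R+K_{ij}K^{ij}-K^2+\mathring\nabla_\mu\mathcal V^\mu,\label{QADM}\\
\mathcal V^\mu&=g^{\alpha\beta}\Gamma^\mu{}_{\alpha\beta}-g^{\mu\alpha}\Gamma^\beta{}_{\beta\alpha}+g^{-1}\partial_\alpha(g\,g^{\alpha\mu})+2\left(K\hat n^\mu-\hat n^\alpha\mathring\nabla_\alpha\hat n^\mu\right).\nonumber
\end{align}
In particular,
\[
\mathcal V^t=-\frac{\partial_i\mathcal N^i}{\mathcal N^2}+\frac{g^{it}\partial_i\dot\Theta+g^{ij}\partial_i\partial_j\Theta}{\dot\Theta}.
\]
The metric equations follow from the Lagrangian $\frac12\sqrt{-g}\,(FQ-U)$ at fixed $F(t)$, $U(t)$ and $\Theta$. Together with $\delta Q=0$ and matter conservation, they form the complete system.

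For a scalar mode along $x^1$, take $h_{ij}={\rm diag}(A_1^2,A_2^2,A_2^2)$ and a shift along $x^1$. Up to a divergence, the Lagrangian is
\begin{equation}\label{Lag}
-F\mathcal NA_1A_2^2K_2(2K_1+K_2)+\frac{F}{A_1}\left[2A_2\,\partial_1\mathcal N\,\partial_1A_2+\mathcal N(\partial_1A_2)^2\right]-\tfrac12\mathcal NA_1A_2^2\left(U+\dot F\mathcal V^t\right),
\end{equation}
where $\mathcal NA_1K_1=\dot A_1-\partial_1(\mathcal N^1A_1)$ and $\mathcal NA_2K_2=\dot A_2-\mathcal N^1\partial_1A_2$. We perturb as
\[
\mathcal N=1+\alpha,\qquad\mathcal N^1=-a^{-2}\partial_1\beta,\qquad A_1=a(1+\zeta+\sigma),\qquad A_2=a(1+\zeta).
\]
The covariant spatial velocity of fluid $I$ is $\partial_iv_I$, and $j=\sum_I(\rho_I+p_I)v_I$. For wave number $k$ we put $q=k^2/a^2$ and define
\begin{gather*}
u=\dot\zeta-H\alpha,\qquad\chi=\dot\sigma/q-\beta,\qquad\kappa=\gamma\dot\tau,\qquad\Pi=2\sigma+k^2\tau,\\
\mathcal E=q\beta-\xi(3\kappa+6\zeta+\Pi),\qquad\mathcal M=\alpha-\kappa-3\zeta-\sigma-2\xi\beta .
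\end{gather*}
Then $\delta K_2=u$, $\delta K_1=u+q\chi$ and ${}^{(3)}\!R=4q\zeta$. We vary \eqref{Lag} with respect to $\mathcal N$, $\mathcal N^1$, the ratio $A_1/A_2$ at fixed volume, and $A_1$. Including matter, this gives in turn
\begin{align}
&\mathcal E=\frac4\varepsilon\left[q(\zeta+H\chi)+3Hu\right]-\frac{2\,\delta\rho}{\dot F},\label{E1}\\
&\mathcal M=\frac{4u}{\varepsilon}-\frac{2j}{\dot F},\label{E2}\\
&\dot\chi+(H+\varepsilon)\chi+\alpha+\zeta+\varepsilon\xi\Pi/q=0,\label{E3}\\
&4a^{-3}(a^3Fu)^{\displaystyle\cdot}-4(FH)^{\displaystyle\cdot}\alpha+\dot F\left[q\beta+\xi(\kappa+2\zeta-\Pi)\right]+2\,\delta p=0.\label{E4}
\end{align}
The Euler equation is $a^{-3}(a^3j)^{\displaystyle\cdot}=-\delta p-(\rho+p)\alpha$. With \eqref{bgR} and \eqref{E2}, it turns \eqref{E4} into
\begin{equation}\label{E4b}
\dot{\mathcal M}=(2m-4H)\mathcal M-q\beta-\xi(2\alpha+\kappa+2\zeta-\Pi).
\end{equation}

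To first order,
\[
\mathcal V^t=3\xi-q\beta-\xi(3\kappa+6\zeta+\Pi),\qquad\mathcal V^1=\dot{\mathcal N}^1+(m-H)\mathcal N^1+a^{-2}\partial_1(4\zeta-\kappa).
\]
Eq.~\eqref{QADM} gives
\[
\delta Q=4q\zeta-12Hu-4Hq\chi+(\partial_t+3H)\,\delta\mathcal V^t+3\xi(\alpha+3\zeta+\sigma)^{\displaystyle\cdot}+\partial_1\mathcal V^1 .
\]
Using $\xi\dot\Pi=2\xi\dot\sigma+q\kappa$, the condition $\delta Q=0$ becomes
\begin{equation}\label{E5}
3\xi(\alpha-\kappa+\zeta)^{\displaystyle\cdot}=12Hu+(4H-\xi)\dot\sigma-m\mathcal E .
\end{equation}

The terms of highest order in $k$ in these equations are degenerate, so the speeds cannot be read off directly. We change variables to
\begin{gather*}
\Phi=\alpha+\dot\chi,\qquad\Psi=-\zeta-H\chi,\qquad X=\chi+\gamma\tau,\qquad Y=X+(\mathcal E-3H\mathcal M)/q,\qquad b=\beta+\chi,\\
n=\mathcal M-(4H+2\xi)\chi,\qquad r=\sigma+m\chi,\qquad l=n+r,\\
V_I=v_I-\chi,\qquad D_I=\delta\rho_I-3H(\rho_I+p_I)v_I .
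\end{gather*}
These definitions give
\begin{equation}\label{ids}
\dot\sigma=qb,\qquad\xi\Pi=2\xi\sigma+q(X-\chi),\qquad\alpha-\kappa+\zeta=n+\sigma+2\xi b-4\Psi .
\end{equation}
Eqs.~\eqref{E1}--\eqref{E3} become
\begin{gather}
4\Psi=\varepsilon(X-Y)-\frac{2}{Fq}\sum_ID_I,\qquad\Phi=\Psi-\varepsilon X-\frac{2\varepsilon\xi\sigma}{q},\label{pot}\\
u+\dot H\chi=-\dot\Psi-H\Phi=\frac{\varepsilon n}{4}+\frac1{2F}\sum_I(\rho_I+p_I)V_I.\label{mom}
\end{gather}
The fluid equations take the usual form
\begin{equation}\label{fluid}
\dot V_I=-\Phi-\frac{w_ID_I}{\rho_I+p_I},\qquad\dot D_I=-3HD_I+(\rho_I+p_I)\left[qV_I-3(u+\dot H\chi)-3\dot HV_I\right].
\end{equation}

We count powers of $k$ by assigning weights. The variables $X,Y,b,V_I$ have weight 0. The variables $\chi,r,l$, and $D_I$ for $w_I>0$, have weight 1. Both $q$ and the dust variables $D_I$ have weight 2, and we write $D_0$ for the sum of the latter. The symbol $O_i$ denotes a finite sum of terms of weight at most $i$. Each such term is a smooth function of $t$ times a power of $q$ times a variable. For example, $\Phi$ and $\Psi$ are $O_0$, and \eqref{ids} gives
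\begin{equation}\label{aux}
\alpha=-\dot\chi+O_0,\qquad\kappa+2\zeta=-\dot\chi-n-\sigma-3H\chi+O_0 .
\end{equation}

Differentiating $X=\chi+\gamma\tau$ and using \eqref{ids} gives
\[
\dot X=(m-H)X+\Phi+3\Psi-l-2\xi b .
\]
Differentiating the first relation in \eqref{pot} and using \eqref{mom} and \eqref{fluid} gives
\[
(X-Y)^{\displaystyle\cdot}=2(m-H)(X-Y)+4\Psi+4HX-n+O_{-1}.
\]
With $c_1=d-\eta$ and $c_2=3d+\eta$, the full system is
\begin{align}
\dot X&=-l+(m-H)X-\varepsilon Y-2\xi b-2D_0/(Fq)+O_{-1},\label{S1}\\
\dot Y&=-r-(m+3H+\varepsilon)X+2(m-H)Y-2\xi b+O_{-1},\label{S2}\\
3\xi\dot\chi&=q(Y-b)+\nu_1+O_0,\label{S3}\\
\dot r&=qY+c_2\dot\chi+\dot m\chi+\nu_1+O_0,\label{S4}\\
\dot l&=qX-c_1\dot\chi+\dot m\chi+\nu_2+O_0,\label{S5}\\
6\xi^2\dot b&=q(c_2X+c_1Y)-\nu_3+O_0,\label{S6}
\end{align}
where
\begin{align*}
\nu_1&=3d\,n-\xi\sigma+3H(4H-\xi)\chi,\\
\nu_2&=(2m-4H+\xi)n+3\xi\sigma+\left[(8H+2\xi)m-16H^2+H\xi-4\dot H\right]\chi,\\
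\nu_3&=3\xi\nu_2-(4H-\xi)\nu_1+3(Hm-\varepsilon d)n+6H\left[2\dot H+m(2H+\xi)\right]\chi .
\end{align*}
Eq.~\eqref{S3} is the definition of $Y$ combined with \eqref{aux}, and \eqref{S4} then follows from $\dot\sigma=qb$. Eq.~\eqref{S5} is \eqref{E4b} combined with \eqref{aux}. Eq.~\eqref{S6} is \eqref{E5} after substituting \eqref{ids}, \eqref{mom}, \eqref{S3} and \eqref{S5}. The terms in $\dot\chi$ cancel there because $c_1+m=4H-\xi$.

Each step is reversible, and the original fields are recovered through \eqref{pot}. So Eqs.~\eqref{S1}--\eqref{S6}, with their exact remainders, and Eq.~\eqref{fluid} are equivalent to the linearized field equations. No constraint remains.

\subsection{Sound speeds and the stability criterion}\label{Sec:crit}

Suppose first that $(c_1,c_2)\neq(0,0)$. Replace $X,Y,l,r$ by
\[
A=\frac{c_1X-c_2Y}{c_1^2+c_2^2},\qquad B=\frac{c_2r-c_1l}{c_1^2+c_2^2},\qquad C=c_2l+c_1r+\frac{2c_2D_0}{Fq},\qquad Z=q(c_2X+c_1Y).
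\]
Give $A$ and $C$ weight 0, and $B$ and $Z$ weight 1. Then
\[
X=c_1A+O_{-1},\quad Y=-c_2A+O_{-1},\quad l=-c_1B+O_0,\quad r=c_2B+O_0,
\]
so all the earlier remainders keep their orders. The terms in $\dot\chi$ cancel in $\dot C$, and Eqs.~\eqref{S1}--\eqref{S6} become
\begin{equation}\label{first}
\frac{d}{dt}\begin{pmatrix}A\\b\\C\end{pmatrix}=M_1\begin{pmatrix}B\\\chi\\Z\end{pmatrix}+O_0,\qquad
\frac{d}{dt}\begin{pmatrix}B\\\chi\\Z\end{pmatrix}=-qM_2\begin{pmatrix}A\\b\\C\end{pmatrix}+O_1,
\end{equation}
with
\[
M_1=\begin{pmatrix}1&0&0\\-\dfrac{e_1}{6\xi^2}&-\dfrac{e_2}{6\xi^2}&\dfrac1{6\xi^2}\\[6pt]e_3&e_4&1\end{pmatrix},\qquad
M_2=\begin{pmatrix}\dfrac m{3\xi}&\dfrac1{3\xi}&0\\[6pt]\dfrac{c_2}{3\xi}&\dfrac1{3\xi}&0\\[6pt]-e_5&8\xi d&1\end{pmatrix}.
\]
The functions $e_1,\dots,e_5$ are computed in the Appendix. Expanding the determinant, we find
\begin{equation}\label{det}
18\xi^3\det(\lambda-M_1M_2)=(\lambda-1)\left[6\xi^2\lambda(3\xi\lambda-m)+e_1\lambda+e_2(\lambda-1)-e_4\right]+\lambda\left[e_5-e_3-8\xi d(3\xi\lambda-m)\right].
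\end{equation}
When the $e_i$ are inserted, the right side equals $2\mathcal P(\lambda)$.

Let $\bm\psi$ be the vector of the variables $A,b,C,B,\chi,Z,V_I,D_I$, each divided by $k$ raised to its weight. Eqs.~\eqref{first} and \eqref{fluid} take the form
\begin{equation}\label{ode}
\dot{\bm\psi}=\left[k\,M(t)+R(t,k)\right]\bm\psi .
\end{equation}
On compact time intervals, $R$ is bounded uniformly for $k\ge k_0>0$. The matrix $M$ is block diagonal. Its gravitational block has the eigenvalues $\pm i\sqrt\lambda/a$, where $\lambda$ runs over the roots of $\mathcal P$. A fluid with $w_I>0$ contributes a block with eigenvalues $\pm i\sqrt{w_I}/a$, and dust contributes a zero block. The roots of $\mathcal P$ are therefore the squared speeds of the gravitational scalars.

Suppose that the roots are distinct and positive on a compact interval. Each block then has a smooth diagonalizer, and its diagonal form is purely imaginary. In the diagonalizing variables the term $kM$ conserves the norm. Gronwall's inequality gives a bound independent of $k$.

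Suppose instead that a root lies outside $[0,\infty)$ at time $t_1$. Then $M(t_1)$ has an eigenvalue with positive real part. Choose $\varkappa>0$ smaller than this real part and different from the real parts of all the eigenvalues. Apply Lyapunov's theorem to the stable and unstable subspaces of $M(t_1)-\varkappa$. It provides a Hermitian matrix $T$, with at least one positive eigenvalue, such that
\[
T(M-\varkappa)+(M-\varkappa)^\dagger T>0
\]
at $t_1$. By continuity this holds on some interval $[t_1,t_2]$. For large $k$ it dominates the contribution of $R$, so that $(\bm\psi^\dagger T\bm\psi)^{\displaystyle\cdot}\ge2\varkappa k\,\bm\psi^\dagger T\bm\psi$. Data with $\bm\psi^\dagger T\bm\psi>0$ then grow at least as fast as $e^{\varkappa k(t-t_1)}$.

It remains to consider $c_1=c_2=0$. In that case $d=\eta=0$ and $\mathcal P=9\xi^3(\lambda-1)^2(\lambda+2)$, so it does not occur on a gradient-stable solution. Nor can it hold on an interval, because $Q$ would then be constant. Gradient instability is an open condition, so the preceding argument applies at a nearby time. We have proved the following.

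\medskip
\noindent\textbf{Result 2.} \emph{Consider any Connection III solution of any $f(Q)$ theory.}
\begin{enumerate}
\item[(i)] \emph{If it is gradient stable on a compact interval, then $|\bm\psi(t)|\le C_*|\bm\psi(t_1)|$ for all $t,t_1$ in that interval, with $C_*$ independent of $k\ge k_0$.}
\item[(ii)] \emph{If it is gradient unstable at some time, then arbitrarily near that time there are an interval $[t_1,t_2]$ and constants $\varkappa,c_*>0$ with the following property. For every large $k$, some nonzero mode obeys $|\bm\psi(t)|\ge c_*e^{\varkappa k(t-t_1)}|\bm\psi(t_1)|$ on that interval.}
\end{enumerate}

Our changes of variables involve only finite powers of $k$. Case (i) therefore gives Sobolev estimates for the scalar perturbations. Case (ii) excludes such estimates with any finite loss of derivatives. The vector and tensor modes add no gradient condition, since they travel at the speed of light for large $k$ \cite{Gomes}.

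For the models of Result 1, case (i) applies on every compact interval after $a_{\rm in}$. In their de Sitter limit, one squared speed is small and positive. The other two are close to $(11\pm\sqrt{105})/8$, the roots of $4\lambda^2-11\lambda+1$.

\subsection{Consequences for earlier models}

Let $\gamma=\gamma_1a^2$, so that $\eta=\Omega=0$. We again write $x=-\xi/H$, now with either sign. Eq.~\eqref{coeffs} gives
\begin{equation}\label{ansatz}
\frac{P_3}{H^3}=-9x^3,\qquad\frac{P_1}{H^3}=3x(5-4x)+12s(1+x)-\frac{2\varepsilon}{H}(1+x)^2,\qquad\frac{P_0}{H^3}=6\left[2-s-x(1+s)\right].
\end{equation}
If all the roots lie in $[0,\infty)$, then $P_0/P_3\le0$ and $P_1/P_3\ge0$.

Suppose that $1/3<s\le2$. For $x<0$, both $P_0$ and $P_3$ are positive, which violates the first condition. For $x>0$, the first condition requires $x\le(2-s)/(1+s)<5/4$. Eq.~\eqref{bgR} with $\rho+p\ge0$ gives $(2-x)\varepsilon/H\le2s$. Hence
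\begin{equation}\label{P1}
\frac{P_1}{H^3}\ge(5-4x)\left[3x+\frac{4s(1+x)}{2-x}\right]>0,
\end{equation}
which violates the second condition.

The bound $s>1/3$ cannot be lowered. In vacuum, $F(2H+\gamma_1)$ is constant. Together with $Q=-6H^2+9\gamma_1H$, this defines $f$; it is the logarithmic family found in Ref.~\cite{NLM} before truncation. Any initial values $x\in(0,2)$ and $s>0$ can be arranged by choosing $\gamma_1$ and $J$, and the first inequality in \eqref{P1} is then an equality. Take $s$ slightly below $1/3$, and $x$ just below $(2-s)/(1+s)$, so that $x>5/4$. Then $P_3<0<P_2$, the coefficient $P_1$ is small and negative, and $P_0$ is positive and as small as we wish. The three roots are distinct and positive.

\medskip
\noindent\textbf{Result 3.} \emph{For every $f$ and every $\gamma_1\ne0$, a solution with $\gamma=\gamma_1a^2$ is gradient unstable whenever its deceleration parameter lies in $(-2/3,1]$. The value $-2/3$ is sharp.}
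\medskip

Ref.~\cite{NLM} uses the history $H^2\propto h+\sqrt{h^2+0.49}$ with $h=0.19(1+z)^{2.73}$ as its combined best fit. It has $s=1.365\,h/\sqrt{h^2+0.49}$, which lies between $0.357$ and $1.365$ for all $z\ge0$. Any solution with this history and $\gamma=\gamma_1a^2$ is therefore gradient unstable at every such redshift.

The criterion also restricts de Sitter limits for arbitrary $\gamma(t)$. Suppose that $H$ and $F$ have positive limits, that $\dot H\to0$, and that $Q$ has a finite limit different from $-6H^2$. Eq.~\eqref{bgQ} shows that $\xi$ has a nonzero limit and that $\eta\to0$. Then $\varepsilon\to0$ by \eqref{bgJ}, and $\dot\eta\to0$ along some sequence of times. Along this sequence,
\[
\frac{\mathcal P}{3H^3}\to-3x^3\lambda^3+x(1+x)(5+3x)\lambda^2+x(5-4x)\lambda+2(2-x).
\]
If the solution is not gradient unstable at late times, the limiting roots lie in $[0,\infty)$. The two sign conditions give $5/4\le x\le2$. Newton's inequality $P_1^2\ge3P_0P_2$ gives
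\[
x(4x-5)^2\ge6(2-x)(1+x)(5+3x).
\]
On $[5/4,1.9]$ the left side is below 13 and the right side is above 18. Hence $1.9<x\le2$, or equivalently
\begin{equation}\label{window}
-24\le\lim_{t\to\infty}\frac{Q}{H^2}<-23.1 .
\end{equation}
The homogeneous attractor property \cite{Paliathanasis,Dutta} does not detect this restriction.

\section{Conclusions}\label{Sec:V}

We have derived the speeds of the three gravitational scalar modes of $f(Q)$ cosmology with Connection III, for arbitrary $f$ and several fluids. The cubic \eqref{cubic} decides whether the linear evolution is well posed, except in the borderline cases of non-negative roots that vanish or coincide. The ansatz $\gamma=\gamma_1a^2$ fails this test for deceleration parameters in $(-2/3,1]$. A gradient-stable de Sitter limit with finite $Q\neq-6H^2$ must lie in the window \eqref{window}. Nevertheless, the reconstructed models \eqref{model} pass the test from an arbitrarily early time to the infinite future. They stay close to $\Lambda$CDM and are nonlinearly stable under homogeneous and isotropic perturbations.

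These results do not make the theory fully healthy. The ghost of Refs.~\cite{Gomes,HHK,BJK2026} is not removed, and one scalar mode of our models is superluminal at late times. The bound on inhomogeneous perturbations is linear, holds about the exact FLRW background, and has a constant that depends on the time interval. We make no claim about their nonlinear or infinite-time behavior. The function $f$ is defined through an ordinary differential equation, and it contains a constant term that drives the acceleration. Whether gradient-stable models can depart observably from $\Lambda$CDM remains open. Eq.~\eqref{coeffs} involves background quantities only, so it can be imposed directly in future fits to data.

\section*{Appendix}

\noindent\textbullet\ \textbf{Proof of \eqref{compare}.} Put $v=1/a$, and let $\nu\le1/8$ be the value of $\rho_r/\rho$ at $N=0$. Then
\[
\frac{3a^3H\omega}{\mathcal Y(0)}=\left[1+\nu(v-1)\right]\frac{H(0)}{H},\qquad\frac{H^2}{H(0)^2}=\frac{3+\rho/\rho(0)}4 .
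\]
For $v\le1$ we have $\rho/\rho(0)\le v$, so $H/H(0)\le1+(v-1)/8\le1+\nu(v-1)$. For $v\ge1$ we have $\rho/\rho(0)\ge v^2$, so $H/H(0)\ge1+(v-1)/4\ge1+\nu(v-1)$.

\medskip
\noindent\textbullet\ \textbf{Sign of $\mathcal G$.} If $x<2$ and $\mu>1$, both terms of $\mathcal G$ are positive. This covers $\mathcal R_2$. Now let $x\ge2$ and $y<6$, so that $\mu<3$ and $4/x>2\mu/3$. The case $0\le\mu\le1$ is immediate. If $\mu>1$ and $x-2\le3\omega\le2s$, then
\[
\mathcal G>2s(3-\mu)(\mu+\tfrac13)>0 .
\]
If $\mu>1$ and $N\le0$, then $s\ge3/8$ and $\mu(x-2)<6-2\mu$, so
\[
\mathcal G>\tfrac34\left(1+\tfrac53\mu\right)-2(\mu-1)(3-\mu)\ge2-2=0 .
\]
If $\mu<0$ in $\mathcal R_1$, then $-2<y<0$ and $\omega>3/4$, so $s>1$. In this case
\[
x\mathcal G=2s(x+y+4)-\frac{|y|(x+|y|)(x-2)}x>2x-2x=0 .
\]

\noindent\textbullet\ \textbf{Sign of $\mathcal A$.} In $\mathcal R_2$,
\[
\mathcal A<30\times3.16-54\times1.95+54\times0.15<0 .
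\]
For $\mathcal R_1$, regard $\mathcal A$ as a function of $(x,y,s)$. For $x\ge2$ and $s\le2$,
\[
\mathcal A|_{x=2}=15y-108+54s,\qquad\partial_x\mathcal A\le\tfrac12y^2-\left(4+\frac8{x^2}\right)y-18 .
\]
If $-2<y<0$, both quantities are negative. If $0\le y<6-2s$, they give $\mathcal A<24s-18-18(x-2)$. This is negative for $N\ge0$, where $s\le1/2$. It is also negative for $N\le0$, where $x-2\ge3\omega\ge3s/2$.

\medskip
\noindent\textbullet\ \textbf{Sign of $\mathcal D$.} In $\mathcal R_2$ we have $y>5.4$, and \eqref{Ddef} gives $\mathcal D>-72-1+18\times5.4>0$. In $\mathcal R_1$, the bounds $y\ge6-8\omega$ and $s\ge3\omega/2$ give
\[
\mathcal D\ge\frac94x^3-6x^2-21x+87+\frac{48}x-\omega\left(\frac{187}2-\frac{13}2x+\frac{64}x\right).
\]
The last bracket is positive for $x\le5$. There are three cases.

For $2\le x\le11/4$ we have $\omega\le1/4$. Setting $\omega=1/4$ gives a convex lower bound. At $x=11/4$ it has negative slope and a value above 23, so it is positive on the whole interval.

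For $11/4\le x\le5$ we have $\omega\le(x-2)/3$, and so
\[
\mathcal D\ge\frac94x^3-\frac{23}6x^2-\frac{113}2x+128+\frac{272}{3x}.
\]
This function is convex. At $x=11/3$ its value exceeds $4.9$ and its slope lies in $(-1,0)$. The tangent line there is positive on the whole interval.

For $x\ge5$, the first three terms have a positive sum, and the subtracted term is less than 74. Hence $\mathcal D>0$.

\medskip
\noindent\textbullet\ \textbf{Coefficients in \eqref{first}.} Substitute $n=-4d\,B+O_0$ and $\sigma=c_2B-m\chi+O_0$. This gives $\nu_i=\nu_i^BB+\nu_i^\chi\chi+O_0$, with
\begin{align*}
\nu_1^B&=-d(12H-9\xi)-\xi\eta,&\nu_1^\chi&=12H^2+\xi\eta,\\
\nu_2^B&=d(5\xi-8H)+(11\xi-8H)\eta,&\nu_2^\chi&=8H^2-2H\xi+(8H-\xi)\eta-4\dot H .
\end{align*}
Let $\Delta=c_1\dot c_2-c_2\dot c_1=4\Omega+4\xi\eta^2$. The equations for $\dot b$, $\dot C$ and $\dot Z$ then yield
\begin{align*}
e_1&=\nu_3^B=12d(H^2-6H\xi+2\xi^2)+4(8\xi^2-2H\xi-3H^2)\eta+12\varepsilon d^2,\\
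e_2&=\nu_3^\chi=-6H(2H^2-9H\xi+\xi^2)+2(6H^2+13H\xi-\xi^2)\eta+12d\dot H,\\
e_3&=c_1\nu_1^B+c_2\nu_2^B-\Delta=12d^2(2\xi-3H)+4d(7\xi-5H)\eta-8d\,\eta^2-4\Omega,\\
e_4&=c_1\nu_1^\chi+c_2\nu_2^\chi+4d\,\dot m=6Hd(6H-\xi)+2(10H^2-14H\xi+\xi^2)\eta+2(4H-\xi)\eta^2+4\Omega,\\
e_5&=\Delta-(m+3H+\varepsilon)c_1^2-(m-H)c_1c_2+\varepsilon c_2^2=-12Hd^2+4d(3H+\xi)\eta+8\varepsilon d(d+\eta)+4\Omega .
\end{align*}
The coefficients of $\lambda^2$, $\lambda$ and $1$ on the right side of \eqref{det} are
\[
e_1+e_2-18\xi^3-6\xi^2m-24\xi^2d,\qquad6\xi^2m+8\xi d\,m-e_1-2e_2-e_3-e_4+e_5,\qquad e_2+e_4 .
\]
They equal $2P_2$, $2P_1$ and $2P_0$ of Eq.~\eqref{coeffs}.

\end{document}
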